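\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\def\e{\varepsilon}\def\l{\lambda}\def\L{\Lambda}\def\D{\Delta}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\one{\mathbf{1}}
\def\sm{\setminus}\def\dd{\,\mathrm{d}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\rdown}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\rdup}[1]{\left\lceil #1\right\rceil}

\begin{document}
\title{Fair representation in the intersection of two matroids under any number of color constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study common independent sets of two matroids whose elements are colored with an arbitrary number of colors. We show that a fractional solution can be rounded at a loss of one element per color, and that this is best possible. This proves the fair representation conjecture of Aharoni, Berger, Kotlar and Ziv: if each matroid can be covered by $k$ independent sets, then some common independent set contains at least $\rdown{|A|/k}-1$ elements of every color class $A$. In particular, every edge coloring of $K_{n,n}$ admits a perfect matching with at least $\rdown{|A|/n}-1$ edges from every class $A$, a bound conjectured by Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl and Ziv. We also treat costs, and demands that are described by a third matroid.
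\end{abstract}

\section{Introduction}
Many problems in combinatorial optimization ask for a set that is independent in two matroids at once. Bipartite matchings and branchings are the usual examples. Suppose that the elements are colored and that each color has a quota. A fractional solution may meet quotas that no integer solution meets. We determine how large the shortfall can be.

Our starting point is the treatment of assignments by Bennett, Frieze and Pegden \cite{BFP}. They have one constraint, a bound on the number of red edges, and they move it into the objective with a Lagrange multiplier. Because the costs are in general position, at most two matchings tie for the relaxed optimum. Following Berger, Bonifaci, Grandoni and Sch\"afer \cite{BBGS}, they splice these two with the gasoline lemma of Lov\'asz, and so satisfy the constraint at the price of one edge. We carry out this plan with a multiplier for each color. General position now bounds the number of ties by the number of multipliers, and the splice costs one element of each color. The main change is that our multipliers do not come from maximizing the dual function. They come from a fixed point theorem, applied to a model in which tied elements are withheld. This is what spreads the loss evenly over the colors.

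Throughout, $M_1,M_2$ are matroids on a set $E$ of size $N$, and $A_1,\ldots,A_m$ is a partition of $E$ into color classes. The rank function and closure operator of $M_j$ are $r_j$ and $\cl_j$. For $x\in\R^E$ we write $x(X)=\sum_{e\in X}x_e$, and $\one_X$ is the incidence vector of $X$. We let $P_j$ be the convex hull of the incidence vectors of the independent sets of $M_j$. By Edmonds \cite{E70},
\[
P_j=\set{x\geq0:\ x(X)\leq r_j(X)\text{ for all }X\subseteq E}.
\]
Finally, $t^+=\max\set{t,0}$.

\subsection{Two matroids}
If a single matroid can be covered by $k$ independent sets, then it has an independent set with at least $\rdown{|A_i|/k}$ elements of every color $i$. For two matroids this fails, as a properly 2-colored 4-cycle shows. Aharoni, Berger, Kotlar and Ziv \cite{ABKZ} conjectured that one element per color is all that has to be given up, so that $|A_i|/k-1$ can always be achieved. The fraction here has to be rounded down. Without the rounding the statement is false already for bipartite matchings, see \cite{GRWW,W} and Section \ref{sharp}.

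The paper \cite{ABKZ} proves a slightly weaker bound when $m=2$. For general $m$, the topological theorem of Aharoni and Berger \cite{AB} gives $\rdown{|A_i|/2k}$. The randomized rounding of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ} gives $(1-o(1))|A_i|/k$ when every $|A_i|/k$ is large compared with $\log m$. Our main result applies to an arbitrary fractional solution.

\begin{theorem}\label{th1}
Let $x\in P_1\cap P_2$ and let $b_1,\ldots,b_m$ be nonnegative integers such that
\begin{equation}\label{defD}
D:=\sum_{i=1}^m\big(b_i+1-x(A_i)\big)^+<2.
\end{equation}
Then there is a set $S$, independent in both $M_1$ and $M_2$, with $|S\cap A_i|=b_i$ for every $i$.
\end{theorem}

In particular it is enough that $x(A_i)\geq b_i+1$ for every $i$. When $m=1$ this is the cardinality form of Edmonds' matroid intersection theorem, and when every $b_i=1$ it follows from \cite{AB}. We show in Section \ref{sharp} that the conclusion can fail when $D=2$. Taking $x$ to be constant proves the conjecture, with a little to spare.

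\begin{theorem}\label{th2}
Suppose that $E$ is a union of $k$ independent sets of $M_1$, and also a union of $k$ independent sets of $M_2$. Then there is a common independent set $S$ with
\[
|S\cap A_1|\geq\rdup{\frac{|A_1|}{k}}\qquad\text{and}\qquad|S\cap A_i|\geq\rdown{\frac{|A_i|}{k}}-1\quad\text{for }2\leq i\leq m.
\]
\end{theorem}

\subsection{Assignments}
Now color the edges of $K_{n,n}$. Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl and Ziv \cite{AABCKLZ} conjectured that some perfect matching has at least $\rdown{|A_i|/n}-1$ edges of every color $i$, and they proved this for $m\leq3$. Alon \cite{Alon} obtained an additive error of $(m-1)2^{(3m-2)/2}$. Recently Hogan, Scott and Tsarev \cite{HST} obtained a total error of $O(m^2)$ for balanced colorings of complete graphs, by way of a bound for $K_{n,n}$ proved with necklace splitting.

\begin{theorem}\label{th3}
For every partition $A_1,\ldots,A_m$ of the edges of $K_{n,n}$ there is a perfect matching $F$ with
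\[
|F\cap A_i|\geq\rdown{\frac{|A_i|}{n}}-1\qquad\text{for every }i.
\]
If $n$ divides every $|A_i|$, then $F$ can be chosen so that also $\sum_i\big||F\cap A_i|-|A_i|/n\big|\leq2(m-1)$.
\end{theorem}

The conjecture in \cite{AABCKLZ} asked in addition that the $-1$ be needed for at most one color. That would imply Stein's conjecture on equi-$n$-squares, which Pokrovskiy and Sudakov \cite{PS} disproved. In fact the $-1$ can be needed for $\Omega(\sqrt n)$ colors \cite{CCHMP}. Alon \cite{Alon} records the conjecture in a two-sided form, which also asks for $|F\cap A_i|\leq\rdup{|A_i|/n}+1$. We do not prove this upper bound.

\subsection{Costs}
Let each element $e$ have a cost $c_e$. Call a set $B$ {\em good} if it is independent in $M_1$, it has exactly $b_i+1$ elements of each color $i$, and it can be made independent in $M_2$ by deleting one element of each color.

\begin{theorem}\label{th4}
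Let $b_1,\ldots,b_m$ be nonnegative integers, and let $x\in P_1\cap P_2$ satisfy $x(A_i)=b_i+1$ for every $i$. For every $c\in\R^E$ there is a good set $B$ with $c(B)\leq c\cdot x$. Consequently $x$ is a convex combination of incidence vectors of good sets.
\end{theorem}

Thus if costs are nonnegative, giving up one element per color buys a common independent set that costs no more than the linear programming relaxation. This is the analog, for any number of colors, of the patching step in \cite{BFP,BBGS}. For comparison, the three-matroid rounding of Linhares, Olver, Swamy and Zenklusen \cite{LOSZ} keeps one matroid exact and violates the other two by a factor of two.

The color classes can be replaced by a third matroid, and we do this in Section \ref{general}. Our proofs do not give polynomial time algorithms, and we do not know whether Theorem \ref{th1} holds for matchings in non-bipartite graphs.

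\section{Proof of Theorem \ref{th1}}
The vector $x$ vanishes on the loops of $M_2$. We delete them, and assume from now on that $M_2$ has no loops. Empty color classes are allowed.

\subsection{Dual problem}\label{dual}
Consider the linear program
\begin{align*}
\text{Minimize:}&\quad c\cdot x\\
\text{Subject to:}&\quad x\in P_1\cap P_2,\\
&\quad x(A_i)\geq b_i+1,\quad i=1,\ldots,m.
\end{align*}
We relax the constraint for color $i$ with a multiplier $\l_i$, which we cap at a large value $\L$. As in Frank's weight splitting \cite{Frank}, we account for $M_2$ with a vector of prices $\mu\geq0$. What remains is to find a maximum weight independent set of $M_1$, with weights
\begin{equation}\label{defw}
w_e=\l_i-c_e-\mu_e\qquad\text{for }e\in A_i.
\end{equation}
There are no costs in Theorem \ref{th1}, and there $c$ only serves to break ties. Say that $(c,\L)$ is {\em generic} if the $N+1$ numbers $\L$ and $c_e$, $e\in E$, are positive and linearly independent over the rationals. The heart of the paper is the following lemma, in which $x$ does not appear.

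\begin{lemma}\label{main}
Let $(c,\L)$ be generic. There are $\l\in(0,\L]^m$, a vector $\mu\geq0$ and sets $S\subseteq B\subseteq E$ with the following properties, where $I=\set{i:\l_i<\L}$.
\begin{enumerate}[(a)]
\item $B$ is an independent set of $M_1$ of maximum $w$-weight.
\item $S$ is an independent set of $M_2$ of maximum $\mu$-weight.
\item $B\sm S$ consists of exactly one element of each color $i\in I$.
\item $|S\cap A_i|=b_i$ for $i\in I$, and $|S\cap A_i|\leq b_i$ for $i\notin I$.
\end{enumerate}
\end{lemma}

Assume the lemma for now, and let $x\in P_1\cap P_2$. By (a) we have $w\cdot x\leq w(B)$. By (b) we have $\mu\cdot x\leq\mu(S)\leq\mu(B)$. Adding these two inequalities gives
\begin{equation}\label{weak}
c(B)+\sum_{i=1}^m\l_i\big(x(A_i)-|B\cap A_i|\big)\leq c\cdot x.
\end{equation}
Put $d_i=(b_i+1-x(A_i))^+$, so that $x(A_i)\geq b_i+1-d_i$. If $i\in I$ then $|B\cap A_i|=b_i+1$, and the $i$th term of the sum is at least $-\L d_i$. If $i\notin I$ then $B\cap A_i=S\cap A_i$, and the $i$th term is at least $\L(1+b_i-|S\cap A_i|-d_i)$. Since $c(B)\geq0$, we obtain
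\begin{equation}\label{capped}
\sum_{i\notin I}\big(1+b_i-|S\cap A_i|\big)\leq D+\frac{c\cdot x}{\L}.
\end{equation}
Choose $(c,\L)$ generic, with $\L$ so large that the right hand side is less than 2. By (d), each term on the left is a positive integer. So no term exceeds 1, and $|S\cap A_i|=b_i$ for every $i$. The set $S$ is independent in $M_2$, and it is independent in $M_1$ because $S\subseteq B$. Theorem \ref{th1} follows.

We prove Lemma \ref{main} in Section \ref{fixed}, after two preliminary steps.

\subsection{Counting ties}
For $w\in\R^E$, define the {\em margin} of $e$ to be
\[
\D_e(w)=\max_Xw(X)-\max_{X\not\ni e}w(X),
\]
where $X$ ranges over the independent sets of $M_1$. This is a nonnegative continuous function of $w$. If $B$ is any independent set of maximum weight, then
\begin{equation}\label{margin}
\D_e(w)>0\quad\text{implies that}\quad e\in B\text{ and }w_e>0.
\end{equation}
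An element of $B$ with a small margin is nearly tied with an alternative. It is shown in \cite{BFP} that one multiplier produces at most one tie. The next lemma is the corresponding statement for $q$ multipliers.

\begin{lemma}\label{ties}
Let $(c,\L)$ be generic. There is $\e>0$ for which the following holds. Suppose that
\[
w=-c+\L\one_{W_0}+\sum_{j=1}^qu_j\one_{W_j}
\]
for some sets $W_0,\ldots,W_q\subseteq E$ and reals $u_1,\ldots,u_q$, and that $\D_e(w)\leq\e$ for all $e$. Then every maximum weight independent set $B$ of $M_1$ has $|B|\leq q$.
\end{lemma}
\begin{proof}
We first show that for each $e\in B$,
\begin{equation}\label{partner}
\D_e(w)=w_e\qquad\text{or}\qquad\D_e(w)=w_e-w_f\text{ for some }f\notin B.
\end{equation}
Let $X$ have maximum weight among the independent sets that avoid $e$. If $X+e$ is independent then $w(X)+w_e\leq w(B)$. So $B-e$ is at least as heavy as $X$, and $\D_e(w)=w_e$.

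Otherwise $X+e$ contains a unique circuit $C$, and $e\in C$. Since $e\notin\cl_1(B-e)$, some $f\in C-e$ lies outside $\cl_1(B-e)$. Then $f\notin B$, and both $B-e+f$ and $X+e-f$ are independent. From $w(X+e-f)\leq w(B)$ we get $w(X)\leq w(B-e+f)$. Hence $\D_e(w)=w_e-w_f$. This proves \eqref{partner}.

By \eqref{partner} we can write $\D_e(w)=a_e\cdot w$ for $e\in B$, where $a_e$ is $\one_{\set e}$ or $\one_{\set e}-\one_{\set f}$ with $f\notin B$. The vectors $a_e$ are linearly independent, as we see by restricting them to $B$.

Suppose that $|B|>q$. Then there are integers $k_e$, $e\in B$, not all zero, such that the nonzero integer vector $a=\sum_{e\in B}k_ea_e$ is orthogonal to $\one_{W_1},\ldots,\one_{W_q}$. We can choose the $k_e$ to depend only on the list $(B,(a_e),W_0,\ldots,W_q)$. Now
\[
|\L\,a(W_0)-a\cdot c|=|a\cdot w|\leq\e\sum_{e\in B}|k_e|.
\]
The left hand side is positive by genericity, and it too depends only on the list. As $q<N$, there are finitely many lists. If $\e$ is small enough then the inequality fails for all of them.
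\end{proof}

\subsection{Rounding on a tree}
The next lemma takes the place of the gasoline lemma. Partial sums along a cycle are replaced by sums over the branches of a tree. Rounding a vector whose support is a forest is a familiar device, see Lenstra, Shmoys and Tardos \cite{LST}. Here the signs of the perturbations are important, because they decide which elements are rounded down.

\begin{lemma}\label{tree}
Let $U_1,\ldots,U_s$ be disjoint subsets of $E$, and let $L_1,\ldots,L_p$ also be disjoint subsets of $E$. Let $y\in[0,1)^E$ have at most $s+p$ nonzero entries. Suppose that
\[
y(U_i)\in\Z+\eta\alpha_i\quad(1\leq i\leq s),\qquad y(L_j)\in\Z-\eta\rho_j\quad(1\leq j\leq p),
\]
where $\eta$, the $\alpha_i$ and the $\rho_j$ are positive and $\gamma:=\eta(\sum_i\alpha_i+\sum_j\rho_j)<1$. Then the support of $y$ consists of $s+p$ distinct elements $e_i\in U_i$ and $f_j\in L_j$, and
\[
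y_{e_i}\leq\gamma,\qquad y_{f_j}\geq1-\gamma.
\]
\end{lemma}
\begin{proof}
Form a multigraph $\Gamma$ with a node for each $U_i$, a node for each $L_j$ and one further node $o$. Each element $e$ of the support of $y$ gives an edge. One end is the $U_i$ that contains $e$, or $o$ if there is none. The other end is the $L_j$ that contains $e$, or $o$ if there is none.

For a nonempty set $Q$ of nodes with $o\notin Q$, let
\[
\sigma(Q)=\sum_{U_i\in Q}y(U_i)-\sum_{L_j\in Q}y(L_j).
\]
By hypothesis, the fractional part of $\sigma(Q)$ lies in $(0,\gamma]$. An edge with both ends in $Q$ contributes nothing to $\sigma(Q)$. So a component of $\Gamma$ that avoided $o$ would have $\sigma=0$, which is impossible. Thus $\Gamma$ is connected. It has $s+p+1$ nodes and at most $s+p$ edges, and so it is a tree.

Root the tree at $o$. Let $e_i$ be the edge from $U_i$ to its parent, and let $f_j$ be the edge from $L_j$ to its parent. If $Q$ consists of $U_i$ and its descendants, then $e_i$ is the only edge that leaves $Q$, and $\sigma(Q)=y_{e_i}$. If $Q$ consists of $L_j$ and its descendants, then $\sigma(Q)=-y_{f_j}$. These entries of $y$ lie in $(0,1)$, and taking fractional parts gives the result.
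\end{proof}

\subsection{Proof of Lemma \ref{main}: choice of multipliers}\label{fixed}
Fixed point arguments for rainbow matchings go back to Aharoni and Haxell \cite{AH} and to \cite{AB}. The idea of choosing the multipliers of a perturbed linear program by a fixed point theorem has been used in fair division, for example by Mahara \cite{M}.

Take $\e$ from Lemma \ref{ties} and let
\begin{equation}\label{defeta}
\eta=\frac{1}{8(N+m)^2}.
\end{equation}
For $u\in\R^E$ with $u\geq0$, the greedy algorithm gives
\begin{equation}\label{greedy}
h(u):=\max_{z\in P_2}u\cdot z=\int_0^\infty r_2(\set{u\geq t})\dd t,
\end{equation}
where $\set{u\geq t}$ is short for $\set{e:u_e\geq t}$.

We want the level sets of the prices to be flats of $M_2$. So, given $\nu\in[0,\L]^E$, define $\mu=\mu(\nu)$ by
\[
\mu_e=\max\set{\min_{f\in X}\nu_f:\ X\neq\emptyset,\ e\in\cl_2(X)}.
\]
This is continuous in $\nu$, and $\mu\geq\nu$. As $M_2$ has no loops, $\set{\mu\geq t}=\cl_2(\set{\nu\geq t})$ for every $t>0$. In particular $h(\mu)=h(\nu)$.

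Let
\[
\Omega=[0,\L]^m\times[0,\L]^E\times(1-\eta)P_2.
\]
Given $(\l,\nu,z)\in\Omega$, put $\mu=\mu(\nu)$, define $w$ by \eqref{defw}, and let
\begin{equation}\label{defy}
y_e=\frac{\D_e(w)}{\e},\qquad e\in E.
\end{equation}
We regard $y_e$ as the amount of $e$ that $M_1$ is willing to use. It is zero when $e$ is exactly tied. Map $(\l,\nu,z)$ to the set of all $(\l',\nu',z')\in\Omega$ that maximize
\begin{equation}\label{game}
\sum_{i=1}^m\l'_i\big(b_i+\eta-y(A_i)\big)+\nu'\cdot(y-z)+\nu\cdot z'.
\end{equation}
This expression is linear in the primed variables, and its coefficients are continuous in $(\l,\nu,z)$. So the map has a closed graph and nonempty convex values. Since $\Omega$ is compact and convex, Kakutani's theorem \cite{K} gives a point $(\l,\nu,z)$ that belongs to its own image. We fix this point. It satisfies:
\begin{enumerate}[(F1)]
\item $\l_i=\L$ if $y(A_i)<b_i+\eta$, and $\l_i=0$ if $y(A_i)>b_i+\eta$;
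\item $\nu_e=\L$ if $y_e>z_e$, and $\nu_e=0$ if $y_e<z_e$;
\item $\nu\cdot z=(1-\eta)h(\nu)$.
\end{enumerate}

\begin{claim}\label{cl1}
We have $y\in(1-\eta)P_2$, and $y(\set{\mu\geq t})=(1-\eta)r_2(\set{\mu\geq t})$ for all $t>0$.
\end{claim}
\begin{proof}[Proof of claim]
If $y_e>z_e$ then $\mu_e\geq\nu_e=\L$, and so $w_e<0$. Then $y_e=0$ by \eqref{margin}, a contradiction. Hence $0\leq y\leq z$, and so $y\in(1-\eta)P_2$.

By (F2) we now have $\nu\cdot y=\nu\cdot z$. Therefore
\[
\int_0^\infty y(\set{\mu\geq t})\dd t=\mu\cdot y\geq\nu\cdot y=(1-\eta)h(\mu)=\int_0^\infty(1-\eta)r_2(\set{\mu\geq t})\dd t.
\]
The first integrand is everywhere at most the last one. Both are left-continuous step functions, and so they are equal.
\end{proof}

\begin{claim}\label{cl2}
For every $i$ we have $\l_i>0$ and $y(A_i)\leq b_i+\eta$. Equality holds if $i\in I$.
\end{claim}
\begin{proof}[Proof of claim]
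If $\l_i=0$ then $w$ is negative on $A_i$, and so $y(A_i)=0$. Then (F1) gives $\l_i=\L$, a contradiction. The remaining statements follow from (F1).
\end{proof}

Let $t_1>\cdots>t_p$ be the positive values taken by $\mu$. Put $L_j=\set{e:\mu_e=t_j}$ and $F_j=L_1\cup\cdots\cup L_j$. The sets $\emptyset=F_0\subset F_1\subset\cdots\subset F_p$ are distinct flats of $M_2$. So each $\rho_j=r_2(F_j)-r_2(F_{j-1})$ is a positive integer, and $\sum_j\rho_j\leq N$. Claim \ref{cl1} gives
\begin{equation}\label{layer}
y(L_j)=(1-\eta)\rho_j,\qquad1\leq j\leq p.
\end{equation}

Let $B$ be any independent set of $M_1$ of maximum $w$-weight, so that (a) holds. Claim \ref{cl1} shows that $y_e\leq1-\eta$ for all $e$, and so every margin is less than $\e$. Also,
\[
w=-c+\L\sum_{i\notin I}\one_{A_i}+\sum_{i\in I}\l_i\one_{A_i}-\sum_{j=1}^pt_j\one_{L_j}.
\]
Lemma \ref{ties} therefore gives $|B|\leq|I|+p$. By \eqref{margin}, the support of $y$ lies in $B$.

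By Claim \ref{cl2} and \eqref{layer}, we can apply Lemma \ref{tree} to the sets $A_i$, $i\in I$, with $\alpha_i=1$, and the sets $L_1,\ldots,L_p$. Here $\gamma\leq\eta(m+N)$. The support of $y$ has $|I|+p$ elements, and so it is all of $B$. Thus
\[
B=\set{e_i:i\in I}\cup S,\qquad S=\set{f_1,\ldots,f_p},
\]
where $e_i\in A_i$ and $f_j\in L_j$. This proves (c). Moreover, by \eqref{defeta},
\begin{equation}\label{close}
\sum_{e\in E}|y_e-\one_S(e)|\leq N\gamma\leq\frac14.
\end{equation}
Since $\eta\leq1/8$ and $|S\cap A_i|$ is an integer, Claim \ref{cl2} and \eqref{close} give (d).

It remains to verify (b). The element $f_j$ lies outside the flat $F_{j-1}$, which contains $f_1,\ldots,f_{j-1}$. So $S$ is independent in $M_2$. Next, $S\cap L_j=\set{f_j}$, and so \eqref{layer} and \eqref{close} give $(1-\eta)\rho_j\leq5/4$. Hence $\rho_j=1$ for every $j$. Now \eqref{greedy} gives
\[
h(\mu)=\sum_{j=1}^p\rho_jt_j=\sum_{j=1}^pt_j=\mu(S).
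\]
This proves (b) and completes the proof of Lemma \ref{main}.\qed

\subsection{Sharpness}\label{sharp}
The following example adapts the construction of Szab\'o and Tardos \cite{ST} for independent transversals. See Wdowinski \cite{W} for a systematic treatment of such examples for matchings.

Let $k$ be even. A {\em block} is a 4-cycle in which each edge is replaced by $k/2$ parallel edges. Its edges split into two sets $X,Y$ of size $k$, such that every edge of $X$ meets every edge of $Y$. Take disjoint blocks $(X_j,Y_j)$, $1\leq j\leq k$. Let the class $V_1$ consist of $X_1$ and one edge from each of $X_2,\ldots,X_k$. For $2\leq j\leq k$, let $V_j$ consist of $Y_{j-1}$ and the other $k-1$ edges of $X_j$. Each of these classes has $2k-1$ edges.

Suppose that a matching meets all of $V_1,\ldots,V_k$. Since it meets $V_1$, there is a largest $j$ for which it meets $X_j$. If $j<k$ then it avoids both $Y_j$ and $X_{j+1}$, and so it misses $V_{j+1}$. Hence $j=k$, and the matching avoids $Y_k$.

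Now take two disjoint copies of this configuration, and let the two copies of $Y_k$ form one last class. No matching meets all $2k+1$ classes. Given $b\geq1$, add to each class $b-1$ bundles of $k$ parallel edges, each bundle on two new vertices. The result is a bipartite multigraph of maximum degree $k$ in which no matching has $b$ edges of every color. One class has $(b+1)k$ edges and the other $2k$ have $(b+1)k-1$.

For $x\equiv1/k$ and $b_i\equiv b$ we get $D=2$. So the bound in \eqref{defD} cannot be relaxed. Also $|A_i|/k-1>b-1$ for every $i$, and so the integer part in Theorem \ref{th2} cannot be dropped.

\section{Proof of Theorems \ref{th2} and \ref{th3}}
Under the hypothesis of Theorem \ref{th2}, we have $|X|\leq k\,r_j(X)$ for all $X\subseteq E$ and $j=1,2$. So the constant vector $x\equiv1/k$ lies in $P_1\cap P_2$. Put
\[
b_1=\rdup{|A_1|/k},\qquad b_i=\rdown{|A_i|/k}-1\quad\text{for }i\geq2,
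\]
and delete all classes with $b_i\leq0$. If no class remains then we take $S=\emptyset$. Otherwise, the classes with $i\geq2$ contribute nothing to $D$, and the first class contributes less than 2. Theorem \ref{th1} now gives Theorem \ref{th2}.

For Theorem \ref{th3}, let $M_1,M_2$ be the partition matroids defined by the two sides of $K_{n,n}$. Each is covered by $n$ independent sets. Theorem \ref{th2} gives a matching $S$, and we extend it arbitrarily to a perfect matching $F$. This proves the first statement.

Suppose that $n$ divides every $|A_i|$. The numbers $|F\cap A_i|-|A_i|/n$ sum to zero. The first is nonnegative and the others are at least $-1$. So their absolute values sum to at most $2(m-1)$.\qed

\section{Proof of Theorem \ref{th4}}
As before, we may delete the loops of $M_2$. Suppose first that the $c_e$ are positive and linearly independent over the rationals. Choose $\L>c\cdot x$ so that $(c,\L)$ is generic, and apply Lemma \ref{main}. Since $D=0$, the right hand side of \eqref{capped} is less than 1. So the sum on the left is empty, and $I=\set{1,\ldots,m}$. By (a)--(d), the set $B$ is good. The sum in \eqref{weak} now vanishes, and so $c(B)\leq c\cdot x$.

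Every good set has exactly $x(E)$ elements. So adding a constant to all costs does not affect the inequality $c(B)\leq c\cdot x$, and we may assume that $c$ is positive. It is then a limit of vectors of the kind just treated. There are finitely many good sets, so one of them works along a subsequence, and hence works for $c$.

Finally, no hyperplane can strictly separate $x$ from the incidence vectors of the good sets. So $x$ lies in their convex hull.\qed

\section{General demands}\label{general}
To ask for $b$ elements of every color is to ask for $b$ disjoint bases of a partition matroid. We now show that any matroid $M_3$ on $E$ can play this role.

\begin{theorem}\label{th5}
Let $b\geq1$ be an integer. Suppose that $x\in P_1\cap P_2$ and
\begin{equation}\label{hyp}
x(E\sm X)\geq(b+1)\big(r_3(E)-r_3(X)\big)\qquad\text{for all }X\subseteq E.
\end{equation}
Then some common independent set of $M_1$ and $M_2$ contains $b$ disjoint bases of $M_3$.
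\end{theorem}

For example, \eqref{hyp} holds with $x\equiv1/k$ if $M_1,M_2$ are as in Theorem \ref{th2} and $M_3$ has $(b+1)k$ disjoint bases. The case $b=1$ follows from \cite{AB}. We use Edmonds' packing theorem \cite{E65}: a set $S$ contains $b$ disjoint bases of $M_3$ if and only if $|S\sm X|\geq b(r_3(E)-r_3(X))$ for all $X\subseteq E$.

\begin{proof}
Delete the loops of $M_2$ and of $M_3$. Since $x$ vanishes on the former, this preserves both \eqref{hyp} and the rank of $M_3$. Choose $(c,\L)$ generic with $\L>c\cdot x$. Take $\e$ from Lemma \ref{ties}, and take $\eta$ from \eqref{defeta} with $m=1$. Let $Q_3=\set{\zeta\in P_3:\zeta(E)=r_3(E)}$ be the base polytope of $M_3$.

Each element now has its own multiplier. For $\kappa\in[0,\L]^E$ let
\[
\l_e=\min\set{\max_{f\in X}\kappa_f:\ X\neq\emptyset,\ e\in\cl_3(X)}.
\]
Then $\l$ is continuous in $\kappa$, we have $\l\leq\kappa$, and $\set{\l\leq t}=\cl_3(\set{\kappa\leq t})$ for all $t$. Put $w=\l-c-\mu(\nu)$ and define $y$ by \eqref{defy}.

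Apply Kakutani's theorem as in Section \ref{fixed}, with the factor $[0,\L]^m$ of $\Omega$ replaced by the set of pairs $(\kappa,\zeta)\in[0,\L]^E\times(b+\eta)Q_3$. The first sum in \eqref{game} is replaced by
\[
\kappa'\cdot(\zeta-y)-\kappa\cdot\zeta'.
\]
At a fixed point, (F2) and (F3) hold as before. So do Claim \ref{cl1} and \eqref{layer}, whose proofs used nothing about $\l$ except that $\l\leq\L$.

If $y_e>\zeta_e$ then $\kappa_e=0$, so that $w_e<0$ and $y_e=0$, a contradiction. Hence $y\leq\zeta$, and $y_e=\zeta_e$ whenever $\kappa_e<\L$. Next, $\zeta$ minimizes $\kappa\cdot\zeta$ over $(b+\eta)Q_3$. By the greedy algorithm,
\[
\zeta(\set{\kappa\leq t})=(b+\eta)r_3(\set{\kappa\leq t})\qquad\text{for }0\leq t<\L.
\]
The set $\set{\l\leq t}$ has the same rank as its subset $\set{\kappa\leq t}$, and so $\zeta$ vanishes on their difference. It follows that $y_e=\zeta_e$ whenever $\l_e<\L$, and that
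\begin{equation}\label{tight3}
y(\set{\l\leq t})=(b+\eta)r_3(\set{\l\leq t})\qquad\text{for }0\leq t<\L.
\end{equation}

Let $\ell_1<\cdots<\ell_s$ be the values of $\l$ that are less than $\L$. Put $U_i=\set{e:\l_e=\ell_i}$ and $U_0=\set{e:\l_e=\L}$. The sets $G_i=U_1\cup\cdots\cup U_i$, $0\leq i\leq s$, are distinct flats of $M_3$. So $\alpha_i=r_3(G_i)-r_3(G_{i-1})\geq1$ for $1\leq i\leq s$. Put $\alpha_0=r_3(E)-r_3(G_s)$. By \eqref{tight3},
\[
y(U_i)=(b+\eta)\alpha_i\quad(1\leq i\leq s),\qquad y(U_0)\leq\zeta(U_0)=(b+\eta)\alpha_0.
\]

Let $B$ be an independent set of $M_1$ of maximum $w$-weight. Lemma \ref{ties} gives $|B|\leq s+p$. Lemma \ref{tree} then applies with $\gamma\leq2\eta N$. It shows that $B=\set{e_1,\ldots,e_s}\cup S$, where $e_i\in U_i$, the set $S$ consists of one element of each $L_j$, and \eqref{close} holds. The last paragraph of Section \ref{fixed} shows that $S$ is an independent set of $M_2$ of maximum $\mu$-weight. As in \eqref{weak},
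\begin{equation}\label{weak3}
\l\cdot x-\l(B)\leq c\cdot x-c(B)<\L.
\end{equation}

Since $\eta\alpha_i\leq1/8$, we see from \eqref{close} that $|S\cap U_i|\leq b\alpha_i$ for $0\leq i\leq s$. Hence
\[
\l(B)\leq\sum_{i=1}^s\ell_i(b\alpha_i+1)+\L b\alpha_0\leq(b+1)\sum_{i=1}^s\ell_i\alpha_i+\L b\alpha_0.
\]
On the other hand, \eqref{hyp} gives
\[
\l\cdot x=\int_0^\L x(\set{\l>t})\dd t\geq(b+1)\Big(\sum_{i=1}^s\ell_i\alpha_i+\L\alpha_0\Big).
\]
Comparing with \eqref{weak3}, we find that $\alpha_0=0$. So the flat $G_s$ is all of $E$, and $y=\zeta$. For every $X\subseteq E$ we now have
\[
|S\sm X|\geq\zeta(E\sm X)-\tfrac14\geq b\big(r_3(E)-r_3(X)\big)-\tfrac14.
\]
By integrality the $\frac14$ can be dropped. So the common independent set $S$ contains $b$ disjoint bases of $M_3$.
\end{proof}

\end{document}
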